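# Continued Fractions of Powers in Positive Characteristic

Claude

*Autonomous unpublished manuscript*

## Introduction

This paper deals with two problems of Mendès France on the continued fractions of the powers of a fixed element. We solve them for function fields of characteristic $p>0$. The answer differs from the classical one, since it depends on the $p$-adic digits of the exponent.

*Two problems of Mendès France*

Let $a/b$ be a reduced fraction with $a,b>1$. Mendès France asked whether the length of the continued fraction of $(a/b)^n$ is unbounded. Choquet and Pourchet showed that it is, and Pourchet proved that it tends to infinity (see [9]). In [9, Problem 6] the same question is raised for the period length of $\alpha^n$, where $\alpha$ is a real quadratic irrational. Corvaja and Zannier [2] settled this with the Subspace Theorem: unless $\alpha$ is a unit, the period length of the irrational powers tends to infinity.

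Now replace $\mathbb Z$ by $k[t]$ and $\mathbb R$ by $k((1/t))$, where $k$ has characteristic $p$. We write $D(\xi)$ for the length of a finite continued fraction and $\ell(\xi)$ for the period length of a periodic one. The Frobenius changes neither number, so both classical theorems fail for $n=p^a$. The two problems therefore take the following form.

**Problem 1.** Let $F\in k(t)$ be such that neither $F$ nor $1/F$ is a polynomial. Along which sequences of exponents does $D(F^n)$ tend to infinity?

**Problem 2.** Let $k$ be finite and let $\alpha\in k((1/t))$ be quadratic over $k(t)$. When is $\ell(\alpha^n)$ unbounded, and how many exponents give a short period?

The first question was taken up for rational functions by Grisel [5]. De Mathan and Teulié [8] used the Frobenius to find large partial quotients in the multiples $t^n\alpha$ of a quadratic series. We are not aware of an earlier description of the exceptional exponents in either problem. The model for such a description is Derksen's version of the Skolem–Mahler–Lech theorem [4].

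*The weight of the exponent*

Let $\sigma(n)$ be the least number of summands $\pm p^i$ needed to write $n$. Write $F=A/B$ in lowest terms. Let $r$ be the number of distinct roots of $AB$, let $M$ be the least common multiple of their multiplicities, and let $d=\deg AB$. We prove (Theorem 3.1.1)
$$\frac{\sigma(Mn)}{3M(r-1)}\ \le\ D(F^n)\ <\ (d+1)^{\sigma(n)}.$$
So if $AB$ has only simple roots, then $D(F^n)\to\infty$ holds along a sequence if and only if $\sigma(n)\to\infty$. For multiple roots our necessary condition and our sufficient condition differ by the factor $M$. This factor cannot be dropped, and both the linear and the exponential growth occur (section 3.2).

*Quadratic irrationals*

The period length of the irrational powers $\alpha^n$ is bounded if and only if $\alpha$ is a unit. Otherwise the number of $n\le x$ with a period below a given bound is at most a power of $\log x$ (Corollary 4.3.3).

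There are two cases. If $\alpha$ is a square root of a rational function, then $\ell(\alpha^n)$ again grows at least linearly with a weight (Theorem 4.1.1). For all other non-units, a short period forces a small multiple of $n$ to have the shape $up^a+wp^b$ with small $u,w$ (Theorem 4.3.1). This gives
$$\#\{n\le x:\ \ell(\alpha^n)\le \ell\}\ \le\ C\,\ell\,\log^2(2+x/\ell),$$
where $C$ depends only on $\alpha$. The exponent $2$ is best possible (Example 4.4.2). We do not claim that the conditions in these two theorems are also sufficient.

*The method*

We sort the convergents of $\alpha^n$ according to how often their ratio to $\alpha^n$ is a $p$-th power. The degree of the corresponding partial quotient extends to a piecewise linear function of a real exponent. Such functions are known from the syzygy gaps of Han [6] and Teixeira [14], and bounding them by Mason's inequality is an idea of Monsky [10]. What we add is a concavity argument, which turns each nonzero digit of the exponent into partial quotients, together with a lemma on convergents of minimal level. For a general quadratic irrational we use instead a slope estimate for the Frobenius direct image, which is a variant of the method of Stöhr and Voloch [13].

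## 1. Foundations

### 1.1. Convergents and their widths

Throughout, $k$ is a field of characteristic $p>0$ and $q$ denotes a power of $p$. We set $K=k(t)$, $K_\infty=k((1/t))$ and $v_\infty=-\deg$. If $k$ is perfect, then $K\cap K_\infty^q=K^q$, because in both fields the $p$-th powers are the elements with derivative zero.

Every $\xi\in K_\infty$ has a unique expansion $[a_0;a_1,a_2,\dots]$ with $a_j\in k[t]$ and $\deg a_j\ge1$ for $j\geq 1$. It does not change when $k$ is enlarged, and $\xi^p=[a_0^p;a_1^p,\dots]$. For rational $\xi$, the length $D(\xi)$ is the index of the last partial quotient. For an eventually periodic expansion, $\ell(\xi)$ is the length of the minimal period and $R(\xi)$ is the sum of the degrees of the partial quotients in this period.

The convergents are $x_j=P_j/Q_j=[a_0;\dots,a_j]$, where $P_{-1}=1$ and $Q_{-1}=0$. For any reduced fraction $x=P/Q$ we call
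$$\lambda(\xi,x)=v_\infty(\xi-x)-2\deg Q$$
its *width*. We use the following standard facts (see [11]).

- The fraction $x$ is a convergent of $\xi$ if and only if $\lambda(\xi,x)>0$.
- If $x_j\ne\xi$, then $\lambda(\xi,x_j)=\deg a_{j+1}=\deg Q_{j+1}-\deg Q_j$ and $x_{j+1}-x_j=(-1)^j/Q_jQ_{j+1}$.

The next lemma is the analogue of a result of Mendès France for rational numbers (see [9]).

**Lemma 1.1.1.** *Let $h=A/B\ne0$ be a reduced fraction and let $d=\deg AB$.*

*(i) If $\xi$ is rational, then $D(h\xi)+1\le(d+1)(D(\xi)+1)$.*

*(ii) If $\xi$ and $h\xi$ have eventually periodic expansions, then $\ell(h\xi)/R(h\xi)\le(d+1)\,\ell(\xi)/R(\xi)$.*

*Proof.* The definition gives $\lambda(h\xi,hx)\ge\lambda(\xi,x)-d$. Hence those of $hx_0,\dots,hx_{N-1}$ which are convergents of $h\xi$ have total width at least $\deg Q_N-dN$. Every other convergent has width at least $1$. So a set of convergents of $h\xi$ which contains the former and has total width $W$ has at most $(d+1)N+W-\deg Q_N$ elements.

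For (i) take $N=D(\xi)$ and all convergents different from $h\xi$. Then $W\le\deg Q_N+d$. For (ii) take the convergents whose denominator has degree at most $\deg Q_N+d$. Then $W=\deg Q_N+O(1)$, and we let $N\to\infty$. ∎

### 1.2. Periods and units

In this section $k$ is finite and $\xi\in K_\infty$ is quadratic over $K$. Then $\xi$ is separable over $K$ and its expansion is eventually periodic (see [1], [11]). We denote conjugation by a prime and set $\mathfrak a_\xi=k[t]+k[t]\xi$. A *unit* means a unit of the integral closure of $k[t]$ in $K(\xi)$. The following lemma is classical.

**Lemma 1.2.1.** *(i) There is a unit $u$ with $u\mathfrak a_\xi=\mathfrak a_\xi$ and $\deg u=R(\xi)$.*

*(ii) If $u$ is a unit with $u\mathfrak a_\xi=\mathfrak a_\xi$ and $\deg u>0$, then $R(\xi)\le2|k|\deg u$.*

*Proof.* Put $y_j=Q_j\xi-P_j$. Then $y_{j-1},y_j$ is a basis of $\mathfrak a_\xi$ and $\deg y_j=-\deg Q_{j+1}$. The complete quotients are $\xi_{j+1}=-y_{j-1}/y_j$. For (i) take $u=y_j/y_{j+\ell(\xi)}$ with $j$ large.

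(ii) If $y=Q\xi-P\neq0$ has sufficiently negative degree, then $\deg y'=\deg Q+\deg(\xi-\xi')$. Such a $y$ lies in some $k^*y_j$ if and only if it is primitive in $\mathfrak a_\xi$ and $\deg yy'<\deg(\xi-\xi')$. This condition is invariant under $u^{\pm1}$, since $uu'\in k^*$. Hence there is an $s$ with $u^{-1}y_j\in k^*y_{j+s}$ for all large $j$.

It follows that $\xi_{j+s}=c_j\xi_j$ with $c_j\in k^*$ and $c_{j+1}=c_j^{-1}$. So $2(|k|-1)s$ is a period, and its total degree is $2(|k|-1)\deg u$. ∎

**Corollary 1.2.2.** *For $h\in K^*$ there is a constant $C$, depending only on $h$ and $k$, such that $\ell(h\xi)\le C\ell(\xi)$ for all quadratic $\xi$.*

*Proof.* Let $h=A/B$, let $g$ be the order of $GL_2(k[t]/(AB))$, and let $u$ be as in 1.2.1(i). Then $u^g$ acts trivially on $\mathfrak a_\xi/AB\mathfrak a_\xi$. Since $AB\mathfrak a_\xi\subseteq B\mathfrak a_{h\xi}\subseteq\mathfrak a_\xi$, it stabilizes $\mathfrak a_{h\xi}$. So $R(h\xi)\le2|k|gR(\xi)$, and 1.1.1(ii) applies. ∎

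### 1.3. The weight of an integer

Let $\|x\|$ be the distance from $x\in\mathbb R$ to $\mathbb Z$. For a positive integer $N$ we set
$$\tau(N)=\sum_{i\ge1}\|N/p^i\| .$$

**Lemma 1.3.1.** *We have $(p-1)\tau(N)\le\sigma(N)\le(p+1)\tau(N)$. The number of $N\le x$ with $\sigma(N)\le s$ is at most $\binom{L+3s}{L}$, where $L=2\lfloor\log_p2x\rfloor+2$.*

*Proof.* The first inequality follows from the triangle inequality and $\tau(p^i)=1/(p-1)$.

Let $N_q$ be a multiple of $q$ nearest to $N$. Then $N=\sum_{q\geq 1}(N_q-N_{pq})$. The term for $q$ is $q$ times an integer of absolute value at most $\|N/q\|+p\|N/pq\|$, and it vanishes for $q>2N$. Thus $N$ is a sum of at most $(p+1)\tau(N)\le3\sigma(N)$ numbers $\pm q$ with $q\le2N$. This gives the second inequality and the count. ∎

## 2. The Frobenius level of a convergent

Rational functions and their square roots can be treated together up to a certain point. This common part is the subject of the present chapter.

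### 2.1. Widths as functions of the exponent

**Situation 2.1.1.** Let $k$ be algebraically closed. Let $\alpha\in K_\infty$ have degree $e\in\{1,2\}$ over $K$, and suppose that $\alpha^e\in K\setminus k$. Then $p\nmid e$. We call a positive integer $n$ *admissible* if $n\equiv1\bmod e$.

For $f\in K_\infty^*$ with $f^e\in K$ and for $z\in k$ we set $v_z(f)=\operatorname{ord}_z(f^e)/e$. Let
$$m_z=v_z(\alpha),\qquad S=\{z\in k:\ m_z\ne0\},\qquad r=|S|,$$
and let $M$ be the least common multiple of the integers $|em_z|$, $z\in S$. Finally let
$$\Phi=\{\varphi\in K_\infty:\ \alpha\varphi\in K,\ \ 0<v_\infty(1-\varphi)<\infty\}.$$

**Definition 2.1.2.** The *level* of $\varphi\in\Phi$ is the largest $q$ with $\varphi\in K_\infty^q$. We write $\Phi_q$ for the set of elements of level at least $q$. We put $\kappa(\varphi)=v_\infty(1-\varphi)$ and, for real $x$,
$$\lambda_\varphi(x)=\kappa(\varphi)-\sum_{z\in k}|xm_z+v_z(\varphi)|,\qquad \lambda^+_\varphi=\max(\lambda_\varphi,0).$$

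If $\varphi$ has level $q$, then $\varphi^e$ lies in $K^q$ but not in $K^{pq}$. In particular $q$ divides $\kappa(\varphi)$ and all the integers $ev_z(\varphi)$. Since $\alpha^{p-1}\in K$, the map $\varphi\mapsto\varphi^p$ is a bijection $\Phi_q\to\Phi_{pq}$. It satisfies
$$\kappa(\varphi^p)=p\,\kappa(\varphi),\qquad\lambda_{\varphi^p}(px)=p\,\lambda_\varphi(x).\tag{1}$$

We need a special case of Mason's inequality [7].

**Lemma 2.1.3.** *Let $\varphi\in\Phi$ have level $q$, and let $N$ be the number of $z\in k$ with $v_z(\varphi)\ne0$. Then $\kappa(\varphi)\le q(N-1)$.*

*Proof.* Write $\varphi^e=g^q$ with $g\in K$ and $dg/dt\ne0$. Then $\kappa(\varphi)=q\,v_\infty(1-g)$. The logarithmic derivative of $g$ has at most $N$ finite poles, all simple, so its order at $\infty$ is at most $N$. On the other hand this order is at least $v_\infty(1-g)+1$. ∎

**Proposition 2.1.4.** *In Situation 2.1.1 the following hold.*

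*(i) Let $n$ be admissible. The convergents of $\alpha^n$ different from $0$ and $\alpha^n$ are exactly the elements $\alpha^n\varphi$ with $\varphi\in\Phi$ and $\lambda_\varphi(n)>0$. The width of $\alpha^n\varphi=P/Q$ is $\lambda_\varphi(n)$, and*
$$\kappa(\varphi)=\lambda_\varphi(n)+\deg P+\deg Q .$$

*(ii) If $\varphi$ has level $q$, then $\lambda_\varphi(x)\le(r-1)q$ for all $x$.*

*(iii) If $\varphi\in\Phi_q$, then $\lambda_\varphi$ is affine on every interval $[iq/M,(i+1)q/M]$, $i\in\mathbb Z$.*

*Proof.* (i) A convergent $x=P/Q\ne0$ satisfies $v_\infty(\alpha^n-x)>2\deg Q\ge v_\infty(x)$. So $x/\alpha^n$ lies in $\Phi\cup\{1\}$.

Conversely, let $\varphi\in\Phi$ and write $\alpha^n\varphi=P/Q$ in lowest terms. Then $\deg\alpha^n=\deg P-\deg Q$, so the width of $P/Q$ is $\kappa(\varphi)-\deg P-\deg Q$. Finally $\deg P+\deg Q=\sum_z|nm_z+v_z(\varphi)|$.

(ii) Let $N_0$ be the number of $z\notin S$ with $v_z(\varphi)\ne0$. For such a $z$, the number $v_z(\varphi)=v_z(\alpha\varphi)$ is a nonzero integer divisible by $q$. By 2.1.3 we get $\lambda_\varphi(x)\le q(r+N_0-1)-qN_0$.

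(iii) The breakpoints are the numbers $-ev_z(\varphi)/(em_z)$ with $z\in S$. They lie in $(q/M)\mathbb Z$. ∎

By the level of a convergent $\alpha^n\varphi$ we mean the level of $\varphi$.

### 2.2. Convergents of minimal level

We call a convergent $x$ of $\alpha^n$ *special* if $x\neq 0$ and $v_z(x)=0$ for some $z\in S$. In this case $\varphi=x/\alpha^n$ satisfies $ev_z(\varphi)=-n\,em_z$. Hence
$$\text{the level of a special convergent of }\alpha^n\text{ divides }Mn.\tag{2}$$
The next lemma produces special convergents.

**Lemma 2.2.1.** *Let $n$ be admissible, let $x_i$ be the convergents of $\alpha^n$, and put $\varphi_i=x_i/\alpha^n$. Suppose that $\varphi_j\in\Phi$ has level $q$. Suppose also that $\varphi_{j+1}$ and, if $j>0$, $\varphi_{j-1}$ lie in $K_\infty^q$. Then $x_j$ is special.*

*Proof.* From $Q_{j+1}-Q_{j-1}=a_{j+1}Q_j$ we obtain
$$(-1)^ja_{j+1}P_jQ_j=\frac{x_j}{x_{j+1}-x_j}+\frac{x_j}{x_j-x_{j-1}},$$
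where the last term is omitted for $j=0$. The right hand side does not change if each $x_i$ is replaced by $\varphi_i$. So the polynomial $a_{j+1}P_jQ_j$ is a $q$-th power. Its degree is $\kappa(\varphi_j)$ by 2.1.4(i).

Suppose that $x_j$ is not special. Then $P_jQ_j$ vanishes on all of $S$. It also vanishes at every $z\notin S$ with $v_z(\varphi_j)\ne0$. With $N$ as in 2.1.3 this gives $\kappa(\varphi_j)\ge qN$, which contradicts that lemma. ∎

## 3. Powers of rational functions

### 3.1. Lower and upper bounds for the length

**Theorem 3.1.1.** *Let $k$ be any field of characteristic $p$, and let $F=A/B$ with coprime nonconstant polynomials $A,B$. Let $r$ be the number of distinct roots of $AB$ in $\bar k$, let $M$ be the least common multiple of their multiplicities, and let $d=\deg AB$. Then for all $n\ge1$*
$$\frac{\sigma(Mn)}{3M(r-1)}\ \le\ \frac{(p-1)\,\tau(Mn)}{M(r-1)}\ \le\ D(F^n)\ <\ (d+1)^{\sigma(n)} .$$

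*Proof.* The first inequality follows from 1.3.1. For the last one, Horner's scheme produces $F^n$ from $1$ by taking $p$-th powers and by $\sigma(n)$ multiplications with $F^{\pm1}$. So it follows from 1.1.1(i).

For the middle inequality we may assume that $k$ is algebraically closed. We are then in Situation 2.1.1 with $\alpha=F$ and $e=1$. Put $\mu=\min(\deg A,\deg B)$.

The convergents of $F^n$ other than $F^n$ have total width $n\deg B$. The convergent $0$ occurs exactly if $\deg A<\deg B$, and then it has width $n(\deg B-\deg A)$. Therefore $\sum_{\varphi\in\Phi}\lambda^+_\varphi(n)=\mu n$. For real $x\ge0$ define
$$U_q(x)=\mu x-\sum_{\varphi\in\Phi_q}\lambda_\varphi^+(x).$$
At a positive integer $n$ this is the total width of the convergents of $F^n$ of level less than $q$.

By (1) we have $U_{pq}(px)=pU_q(x)$. Hence $U_q\ge0$ on the positive elements of $\mathbb Z[1/p]$. Every finite partial sum in the definition of $U_q$ is continuous, so $U_q(x)\ge0$ for all $x\ge0$. By 2.1.4(iii), $U_q$ is concave on each interval $J=[iq/M,(i+1)q/M]$, $i\geq 0$.

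We claim that $U_q$ is not identically zero on $J$. Choose $x\in\mathbb Z[1/p]$ in the interior of $J$. After multiplying $x$ and $q$ by the same power of $p$, we may assume that $x$ is an integer. Then $q\nmid Mx$. Since $\mu x>0$, the function $F^x$ has convergents different from $0$ and $F^x$. One of minimal level among them is special by 2.2.1. By (2) its level is less than $q$. So $U_q(x)>0$, as claimed.

By concavity, $U_q$ is positive at the midpoint of $J$. At this point all terms in the definition of $U_q$ are multiples of $q/2M$, so the value is at least $q/2M$. Using concavity once more, we see that $U_q(x)$ is at least the distance from $x\in J$ to the boundary of $J$. Thus
$$U_q(n)\ \ge\ \frac qM\,\|Mn/q\| .$$

We divide by $q$ and sum over $q>1$. By 2.1.4(ii), a convergent of level $q'$ contributes at most
$$(r-1)\sum_{q>q'}\frac{q'}{q}=\frac{r-1}{p-1}$$
to $\sum_qU_q(n)/q$. At most $D(F^n)$ convergents contribute. Hence $\tau(Mn)/M\le D(F^n)(r-1)/(p-1)$. ∎

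**Corollary 3.1.2.** *Let $F$ be as in 3.1.1.*

*(i) If $AB$ has only simple roots, then $D(F^n)$ tends to infinity along a sequence of exponents if and only if $\sigma(n)$ does.*

*(ii) For every $\ell$, the number of $n\le x$ with $D(F^n)\le\ell$ is $O((\log x)^{9M(r-1)\ell})$.*

*(iii) There is a $c>0$ such that $D(F^n)\ge c\log n$ on a set of density one.*

*Proof.* Combine 3.1.1 with 1.3.1. For (iii) note that $\binom{L+3s}{L}\le\sqrt x$ for large $x$, provided that $s\le\delta\log x$ with $\delta$ small enough. ∎

### 3.2. Examples

**Example 3.2.1.** Let $F=(t+1)/t$ and $p>2n$. Then $\tau(n)=n/(p-1)$, and the theorem gives $D(F^n)\ge n$. Since $D(F^n)\le n$ for degree reasons, the middle inequality is an equality.

**Example 3.2.2.** Let $F=(t+1)/t$ and $p=2$. Let $q$ be the least power of $2$ with $q\ge n$, and put $m=q-n$. Then
$$F^n-F^{-m}=\frac1{t^n(t+1)^m}.$$
So $F^{-m}$ is a convergent of $F^n$ of width $n-m$, and the next convergent is $F^n$. The substitution $t\mapsto t+1$ shows that $D(F^{-m})=D(F^m)$. Hence $D(F^n)=D(F^m)+1$. As $m<q/2$, we get $D(F^n)\le\log_2n+2$. The order of growth in 3.1.2(iii) can therefore not be improved in general.

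**Example 3.2.3.** Let $F=(t+1)/t$, let $p$ be odd and let $n=(q-1)/2$. Let $\xi=F^{-1/2}$ have value $1$ at $\infty$. For a convergent $P/Q$ of $\xi$ of width $\lambda$, the nonzero polynomial $(t+1)(Q^2\xi^2-P^2)$ has degree $1-\lambda$. So all widths equal $1$.

Since $v_\infty(F^n-\xi)=q$, the first $n+1$ convergents of $\xi$ are convergents of $F^n$. Hence $D(F^n)=n$, whereas $\sigma(n)=O(\log n)$. So the length can be exponential in the weight.

**Example 3.2.4.** Let $p\ne3$ and $F=t/(t+1)^3$. Let $q\equiv1\bmod3$ and $n=(q-1)/3$. Then
$$F^n=(t+1)\,\frac{t^n}{t^q+1}=(t+1)\cdot[0;t^{q-n},t^n],$$
so $D(F^n)\le5$ by 1.1.1(i). On the other hand $\|n/q'\|\ge1/6$ for all powers $1<q'\le q$ of $p$, so $\sigma(n)\to\infty$. Thus $\sigma(Mn)$ cannot be replaced by $\sigma(n)$ in the lower bound.

## 4. Powers of quadratic irrationals

In this chapter $k$ is finite and $\alpha\in K_\infty$ is quadratic over $K$. The letters $C,C_1,C_2$ denote positive constants which depend only on $k$ and $\alpha$. The value of $C$ may change from line to line.

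### 4.1. Square roots of rational functions

**Theorem 4.1.1.** *Suppose that $\alpha^2=A/B$ with coprime polynomials $A,B$. Let $M$ be the least common multiple of the multiplicities of the roots of $AB$. Then $\ell(\alpha^n)\ge\sigma(Mn)/C$ for all odd $n\geq 1$.*

*Proof.* Over $\bar k$ we are in Situation 2.1.1 with $e=2$, so $p$ is odd. We first show that for odd $n$
$$n\le R(\alpha^n)\le Cn.\tag{3}$$
Put $\beta=B\alpha$, so that $\beta^2=AB$ and $\deg\beta\geq 1$. The ring of multipliers of $\mathfrak a_{\alpha^n}$ is $\mathcal O_n=k[t]+k[t]\beta^n$. A unit $u$ of $\mathcal O_n$ of positive degree satisfies $\deg u=\deg(u-u')\ge n\deg\beta$. If $u_1$ is a unit of $\mathcal O_1$ of positive degree and $n\le q<pn$, then $u_1^q$ is a unit of $\mathcal O_q\subseteq\mathcal O_n$. So (3) follows from 1.2.1.

Next we show that $\alpha^n$ has infinitely many special convergents. For large $j$ let $q_j$ be the level of $x_j=\alpha^n\varphi_j$. If the assertion fails, then by 2.2.1 no large $j$ satisfies both $q_j\le q_{j-1}$ and $q_j\le q_{j+1}$. The levels cannot decrease forever, so they are eventually strictly increasing. They then grow exponentially in $j$. But the widths are bounded, so $q_j\le\kappa(\varphi_j)=O(j)$, a contradiction.

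Whether $x_j$ is special depends only on $(P_j,Q_j)$ modulo $AB$. This pair is eventually periodic with period $g\,\ell(\alpha^n)$, where $g$ is the order of $GL_2(k[t]/(AB))$. So from some point on, every block of $g$ periods contains a special convergent.

We now replace the total widths in the proof of 3.1.1 by densities. Let $X$ be the set of fractions $n/q$ with $n$ odd and positive. It is dense in $\mathbb R_{>0}$. For $x\in X$ put
$$u_q(x)=1-\limsup_{Y\to\infty}\ \frac2Y\sum_{\varphi\in\Phi_q,\ \kappa(\varphi)\le Y}\lambda_\varphi^+(x).$$
For fixed odd $n$ we have $\kappa(\varphi_j)=2\deg Q_j+O(1)$. So the convergents with $\kappa(\varphi_j)\le Y$ have total width $Y/2+O(1)$, and therefore
$$u_q(n)=\liminf_{Y\to\infty}\ \frac2Y\sum_{\kappa(\varphi_j)\le Y,\ q_j<q}\lambda_{\varphi_j}(n).\tag{4}$$
By (1) we have $u_{pq}(px)=u_q(x)$, so $u_q\ge0$ on $X$. Moreover (2), (3), (4) and the previous paragraph give
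$$u_q(n)\ge\frac1{Cn}\qquad\text{if } n \text{ is odd and }q\nmid Mn.\tag{5}$$

Fix a power $q_0>2M$ of $p$. Let $n$ be odd and let $q\le Mn$. Let $J=[iq/M,(i+1)q/M]$ contain $n$. The interval $(q_0/q)J$ has length greater than $2$, so its interior contains an odd integer $n^*$. We have $q_0\nmid Mn^*$ and $n^*\le2q_0n/q$. By (5), the point $x^*=n^*q/q_0\in X\cap J$ satisfies
$$u_q(x^*)=u_{q_0}(n^*)\ge \frac{q}{Cn}.$$
The function $u_q$ is concave on $X\cap J$, by 2.1.4(iii) and because a limit superior of convex functions is convex. It is also nonnegative, and $X\cap J$ is dense in $J$. Hence
$$u_q(n)\ \ge\ \|Mn/q\|\,u_q(x^*)\ \ge\ \frac q{Cn}\,\|Mn/q\| .$$

We divide by $q$ and sum over $1<q\le Mn$. The omitted terms of $\tau(Mn)$ add up to at most $2$. By (4) and 2.1.4(ii), and then by (3),
$$\frac{\tau(Mn)-2}{Cn}\ \le\ \sum_{1<q\le Mn}\frac{u_q(n)}q\ \le\ \frac{r-1}{p-1}\cdot\frac{\ell(\alpha^n)}{R(\alpha^n)}\ \le\ \frac{r-1}{p-1}\cdot\frac{\ell(\alpha^n)}n .$$
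Since $\ell(\alpha^n)\ge1$, the theorem follows from 1.3.1. ∎

### 4.2. A slope estimate

The following lemma takes the place of the Subspace Theorem. It is the Wronskian argument of [13], expressed in terms of the Frobenius direct image.

**Lemma 4.2.1.** *Let $Y$ be a smooth projective curve of genus $g$ over $\bar k$ with function field $L$, and let $T\subset Y$ be finite. Let $f_1,\dots,f_s\in L$ be regular outside $T$ and linearly independent over $L^q$. For each $y\in T$ let $f_{y,1},\dots,f_{y,s}$ be a basis of their $\bar k$-span. Then*
$$\sum_{y\in T}\sum_{i=1}^s\operatorname{ord}_yf_{y,i}\ \le\ sq\,(2g+|T|).$$

*Proof.* Let $\pi:Y\to Y'$ be the morphism given by $L^q\subseteq L$. Let $\mathcal E\subseteq\pi_*\mathcal O_Y$ be the subbundle of rank $s$ which is generically spanned by the $f_i$.

We have $\pi^*\pi_*\mathcal O_Y=\mathcal O_{Y\times Y}/\mathcal I^q$, where $\mathcal I$ is the ideal of the diagonal. This bundle has a filtration with quotients $\omega_Y^i$, $0\le i<q$, each of degree at most $2gq$. The induced filtration on $\pi^*\mathcal E$ gives $q\deg\mathcal E\le2gqs$.

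The wedge product $f_1\wedge\dots\wedge f_s$ is a nonzero rational section of $\det\mathcal E$ and is regular outside $\pi(T)$. A change of $\bar k$-basis multiplies it by a constant. So its order at $\pi(y)$ is at least $\sum_i\lfloor\operatorname{ord}_y(f_{y,i})/q\rfloor$. The sum of all its orders is $\deg\mathcal E\le2gs$, and the estimate follows. ∎

### 4.3. The general quadratic irrational

A short period leads to a divisibility relation between two functions of the form $f^n-1$. We exploit it by truncating a geometric series, a device of Corvaja and Zannier (see [2]). For the common zeros of such functions in characteristic $p$, compare [3] and [12].

**Theorem 4.3.1.** *Suppose that $\alpha$ is not a unit and that $\alpha^2\notin K$. Let $n=n_0p^a$ with $p\nmid n_0$, and put $\ell=\ell(\alpha^n)$. Then there are a power $q$ of $p$ and integers $c,w$ with*
$$n_0/C\le q\le n_0,\qquad 1\le c\le C\ell,\qquad |w|\le C,\qquad cn_0\equiv w\pmod q .$$

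*Proof.* If $n_0\le C\ell$, we may take for $q$ the largest power of $p$ not exceeding $n_0$, together with $c=q$ and $w=0$. In particular we may assume that $n_0$ is larger than any given constant.

Let $Y$ be the smooth projective curve with function field $L=\bar k(t)(\alpha)$. It has two points over $\infty$, and we call the other points finite. The function $\gamma=\alpha/\alpha'$ is nonconstant. Indeed, a constant $\gamma$ would satisfy $\gamma^2=\gamma\gamma'=1$, and then $\alpha^2\in K$. So all powers $\alpha^n$ are quadratic.

Write $\gamma=\gamma_0^{p^s}$, where $\gamma_0:Y\to\mathbb P^1$ is separable. Let $T$ consist of the points over $\infty$, the zeros and poles of $\alpha$ and $\alpha'$, and the ramification points of $\gamma_0$.

The units of the integral closure of $\bar k[t]$ in $L$ form a group $\bar k^*\varepsilon^{\mathbb Z}$ with $\deg\varepsilon>0$. Put $\eta=\varepsilon/\varepsilon'$, and let $\nu$ be the degree of the map $\eta:Y\to\mathbb P^1$.

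*Step 1: a small unit.* Put $\xi=\alpha^n$, and choose $0\neq b\in k[t]$ such that $b\alpha$ is integral. Let $P/Q$ be a convergent of $\xi$ of width $\lambda$. The nonzero polynomial $b^{2n}(Q\xi-P)(Q\xi'-P)$ has degree at most
$$2n\deg b+\max(0,\deg(\xi-\xi'))-\lambda .$$
So $\lambda\le Cn$, and $R(\xi)\le C\ell n$.

Let $u$ be the unit of 1.2.1(i). Then $u/u'=\eta^j$ with $1\le j\le C\ell n$. Since $u$ and $u\xi$ lie in $\mathfrak a_\xi$, the difference $u-u'$ is a polynomial multiple of $\xi-\xi'$ and also of $\xi^{-1}-\xi'^{-1}$. Hence at every finite point $y$
$$\operatorname{ord}_y(\eta^j-1)\ \ge\ \max\big(\operatorname{ord}_y(\xi-\xi'),\ \operatorname{ord}_y(\xi^{-1}-\xi'^{-1})\big).\tag{6}$$

Write $j=j_0q_1$, where $q_1$ is a power of $p$ and $p\nmid j_0$. Put $X=\gamma_0^{n_0}$ and $Z=\eta^{j_0}$. At a finite point $y$ we have
$$1\le\operatorname{ord}_y(Z-Z(y))\le\nu,\qquad\text{hence}\qquad\operatorname{ord}_y(\eta^j-1)\le\nu q_1.\tag{7}$$
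The function $X-1$ has at least $n_0-|T|>0$ zeros outside $T$, and they are simple. At each of them $\operatorname{ord}_y(\xi-\xi')\ge p^a$. By (6) they are zeros of $Z-1$, and by (7) we get $p^a\le\nu q_1$. It follows that
$$n_0-|T|\le\nu j_0,\qquad j_0\le C\ell n_0,\tag{8}$$
and that $G=(Z-1)/(X-1)$ is regular outside $T$.

*Step 2: the case where $\gamma$ has no finite zero.* Since $\gamma'=1/\gamma$, it then has no finite pole either. As $\alpha$ is not a unit, there is a finite point at which $\alpha$ and $\alpha'$ both vanish or both have a pole. At this point (6) and (7) give $n\le\nu q_1$. Hence $j_0\le C\ell$, and $n_0\le C\ell$ by (8). The theorem holds in this case.

*Step 3: a linear relation.* From now on let $y$ be a finite zero of $\gamma$. By (8), the number of poles of $G$, counted with multiplicity, is at most $C_1\ell n_0$, where we take $C_1$ to be an integer. Put $H=2C_1\ell$ and consider the $2H+1$ functions
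$$G,\qquad X^i,\qquad X^iZ\qquad(0\le i<H).\tag{9}$$
Suppose that they are linearly independent over $L^q$. We apply 4.2.1 with these functions as the basis at every point of $T$ except $y$. At $y$ we replace $G$ by
$$GX^H=G+(Z-1)(1+X+\dots+X^{H-1}).$$
The monomials in $X$ and $Z$ have all their zeros and poles in $T$, so their total contribution is zero. We obtain
$$(H-C_1\ell)\,n_0\le(2H+1)\,q\,(2g+|T|).$$
Hence $q\ge n_0/C_2$, where $C_2=6(2g+|T|)$.

Now let $q$ be the largest power of $p$ below $n_0/C_2$. For this $q$ the functions (9) are linearly dependent over $L^q$. Multiplying a relation by $X-1$ gives
$$\theta\,(Z-1)+(X-1)\big(P_0(X)+P_1(X)Z\big)=0,$$
with $\theta\in L^q$ and polynomials $P_0,P_1$ over $L^q$ of degree less than $H$, not all three zero. The left hand side is nonzero as a formal polynomial in $X$ and $Z$. For $\theta\ne0$ one sees this by setting $X=1$, and for $\theta=0$ it is clear.

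*Step 4: the congruence.* By Step 3 the functions $X^i$ and $X^i(Z-Z(y))$, $0\le i\le H$, are linearly dependent over $L^q$. So two of them have orders at $y$ which are congruent modulo $q$. By (7) this means
$$i\,\operatorname{ord}_y(\gamma_0)\,n_0\equiv w\pmod q$$
with $0\le i\le H$ and $|w|\le\nu$, where $w\ne0$ if $i=0$. If $i=0$, then $q\le\nu$ and $n_0$ is bounded, which we have excluded. So we may take $c=i\operatorname{ord}_y(\gamma_0)$. ∎

**Corollary 4.3.2.** *Let $\alpha$ be as in 4.3.1. Then for all $x,\ell\ge1$*
$$\#\{n\le x:\ \ell(\alpha^n)\le\ell\}\ \le\ C\,\ell\,\log^2(2+x/\ell).$$
*In particular, the upper density of the set of $n$ with $\ell(\alpha^n)\le\delta n$ tends to zero with $\delta$.*

*Proof.* Let $C_1$ denote the constant of 4.3.1. We first count the possible values of $n_0$. Those belonging to some $q\le C_1\ell$ are at most $C_1^2\ell$.

Let $q>C_1\ell$. Then $q\nmid cn_0$, so $w\ne0$ and $\gcd(c,q)\le|w|\le C_1$. Each pair $(c,w)$ therefore allows only $O(1)$ values $n_0\le C_1q$. So each such $q$ accounts for $O(\ell)$ values of $n_0$.

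The number of possible $n_0\le x$ is thus $O(\ell\log(2+x/\ell))$, and it is also at most $x$. We apply this with $x/p^a$ in place of $x$ and sum over $a$. ∎

**Corollary 4.3.3.** *Let $\alpha\in K_\infty$ be quadratic over $K$. If $\alpha$ is a unit, then $\ell(\alpha^n)\le2$ for all $n\geq 1$. Otherwise, for every $\ell$, the number of $n\le x$ such that $\alpha^n$ is irrational and $\ell(\alpha^n)\le\ell$ is $O((\log x)^{C\ell})$. In particular, the period lengths are bounded if and only if $\alpha$ is a unit.*

*Proof.* A unit $\xi$ of positive degree with trace $f$ and norm $c\in k^*$ has the expansion $[f;-f/c,f,-f/c,\dots]$. Its inverse has the same period. For a non-unit we apply 4.3.2 if $\alpha^2\notin K$, and 4.1.1 together with 1.3.1 if $\alpha^2\in K$. ∎

### 4.4. Examples

**Example 4.4.1.** Let $\alpha^2=F\in K$. Let $n=p^a+2m$, where $m$ is a sum of $s$ powers of $p$, none larger than $p^a$. Then $\alpha^n$ arises from $\alpha$ by taking $p$-th powers and by $s$ multiplications with $F$. So $\ell(\alpha^n)\le C^{s+1}$ by 1.2.2. For fixed $s$ there are $\gg(\log x)^{s+1}$ such exponents $n\le x$. Hence arbitrarily high powers of $\log x$ occur in 4.3.3, and square roots have to be excluded in 4.3.2.

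**Example 4.4.2.** Suppose that $k$ contains an element $c\ne0,\pm1$. Let $\varepsilon$ be the root of degree one of $\varepsilon^2-t\varepsilon+1=0$, and put $\alpha=\varepsilon+c\varepsilon^{-1}$. Then $\alpha'\ne\pm\alpha$, and $\alpha\alpha'=ct^2+(1-c)^2$ is not constant. So 4.3.1 applies to $\alpha$.

Let $q>1$ be a power of $|k|$ and let $n=q-1$. The elements
$$U=\frac{\varepsilon^n-\varepsilon^{-n}}{\varepsilon-\varepsilon^{-1}},\qquad V=\varepsilon^n-U\varepsilon$$
lie in $k[t]$. Write $c(1-\varepsilon^{-2})/\alpha=b_0+b_1\varepsilon$ with $b_0,b_1\in K$. From $\alpha^q=\varepsilon^q+c\varepsilon^{-q}$ we get
$$\alpha^n=\varepsilon^n-(b_0+b_1\varepsilon)U=(1-b_1)\varepsilon^n+b_1V-b_0U .$$
Here $b_1\ne1$, because $\alpha^n$ is irrational.

Let $N$ be a common denominator of $b_0$ and $b_1$. Then $\alpha^n$ arises from the unit $\varepsilon^n$ by multiplying with $N(1-b_1)$, adding a polynomial and dividing by $N$. The two factors do not depend on $q$, so $\ell(\alpha^{q-1})$ is bounded by 1.2.2. The same bound holds for all exponents $p^a(q-1)$. There are $\gg\log^2x$ of these below $x$, so the exponent $2$ in 4.3.2 cannot be lowered.
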